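\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dm}{\,d\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Outage probability of $k$-connectivity in confined random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgiou, Dettmann and Coon predicted that a dense random network in a convex domain loses $k$-connectivity through a single node of low degree. We prove this with a relative error, so the result stays informative when the outage probability is exponentially small. For fading links the relative error decays exponentially in the least mean degree, uniformly over convex domains, network sizes and all $k$. In a fixed convex domain of dimension at least two, the prediction holds for every nonincreasing connection function. This rests on a new geometric inequality: the cheapest way to cut a convex body is to isolate one point. We also obtain the exact corner formula for polytopes and the exponential rate of the gap between $k$-connectivity and minimum degree $k$.
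\end{abstract}

\maketitle

\section{Introduction}

A wireless network of randomly placed devices is naturally modelled by a random geometric graph \cite{book}, in which the probability of a link decreases with distance. The network survives the loss of any $k-1$ nodes when it is $k$-connected. A designer usually needs the probability $P_{fc}(k)$ of this event to be very close to one. The quantity of interest is then the outage probability $1-P_{fc}(k)$, and an approximation to it is useful only if its \emph{relative} error is small.

Georgiou, Dettmann and Coon \cite{GDC}, building on \cite{CDG}, argued that in a convex domain $P_{fc}(k)$ agrees at high density with the probability $P_{md}(k)$ that all degrees are at least $k$. They expressed the outage probability through contributions from the bulk, faces, edges and corners. Their derivation, later extended to other link models \cite{DG}, is heuristic.

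Rigorous work has concentrated on the connectivity threshold. For deterministic links there are results for the cube \cite{P99}, for polytopes and smooth domains \cite{PY}, and for spheres \cite{Hu}. For random links and $k=1$, Mao and Anderson \cite{MA} treated the square, and Ref.~\cite{WDG} studies the interval. Penrose \cite{P16} proved a Poisson approximation for isolated nodes in the cube, and showed that they govern connectivity for connection functions of bounded range. He raised $k\ge2$ and other domains as open problems. For a fixed kernel, graphon theory gives conditions under which $P_{fc}(k)\to1$ \cite{HV,GKP}. These results have additive errors, or are limit laws for thresholds, and they do not determine the outage probability once it is small. The classical result that does is Gilbert's formula for connectivity when the link probability is constant \cite{Gilbert}.

Here we prove relative error estimates in arbitrary convex domains. For fading links a single estimate covers the threshold and all higher densities, in every dimension, with constants independent of the domain. For links of finite range a further obstacle appears, since an empty wall across the domain could be cheaper than an isolated node. We show that convexity rules this out. We also find that the Poisson approximation of degrees used in \cite{GDC} overestimates the outage probability in a fixed domain by an exponentially large factor, and we give the correct formula.

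\section{Description of the problem}

Let $\V\subset\R^d$ be a convex body (compact and convex, with interior points) of volume $V$, and let $\mu$ be the uniform probability measure on it. We place $N$ nodes at independent positions $X_1,\dots,X_N$ with law $\mu$, so the density is $\rho=N/V$. Given the positions, each pair $i,j$ is linked independently with probability $H(|X_i-X_j|)$, where $H:[0,\infty)\to[0,1]$ is nonincreasing. The network is $k$-connected if $N>k$ and it stays connected after the removal of any set of fewer than $k$ nodes.

We call $H$ \emph{hard} if it equals $1$ on $[0,r)$ and $0$ on $(r,\infty)$ for some $r$. We call it \emph{fading} if
\[
H>0\ \text{everywhere},\qquad H(1)<1,\qquad \int_0^\infty H(r)\,r^{2d-1}\,dr<\infty .
\]
The Rayleigh model $H(r)=e^{-\beta r^\eta}$ of \cite{GDC} is fading for all $\beta,\eta>0$.

Write $H_x(y)=H(|x-y|)$ and
\[
p(x)=\int H_x\dm,\qquad n(x)=Np(x),\qquad p_*=\min_{\V}p,\qquad n_*=Np_* .
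\]
The function $p$ is continuous, because $x\mapsto H_x$ is continuous in $L^1(\mu)$. Let $I_i$ indicate that node $i$ has degree less than $k$, and let $W=\sum_iI_i$. Its mean is
\begin{equation}\label{Lambda}
\Lambda_k=N\sum_{j=0}^{k-1}\binom{N-1}{j}\int p^j(1-p)^{N-1-j}\dm .
\end{equation}
We split the outage probability as
\[
1-P_{fc}(k)=Q_k+\Delta_k,\qquad Q_k=1-P_{md}(k),\qquad \Delta_k=P_{md}(k)-P_{fc}(k)\ge0 .
\]

\begin{theorem}\label{T1}
Let $d\ge1$ and let $H$ be fading. There are $c,n_0>0$, depending only on $d$ and $H$, such that for every convex body with $\diam\V\ge4$ and every $N$ with $n_*\ge n_0$:

(a) $\Delta_k\le e^{-cn_*}Q_k$ for every $k\ge1$;

(b) $\displaystyle\Big|\frac{1-P_{fc}(k)}{1-e^{-\Lambda_k}}-1\Big|\le e^{-cn_*}$ for $1\le k\le cn_*$.
\end{theorem}

For Rayleigh fading, a change of the unit of length replaces $4$ by any positive number. Nothing is assumed about the smoothness, angles or aspect ratio of $\V$, or about the relation between $N$ and $V$.

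\begin{theorem}\label{T2}
Let $d\ge2$. Fix a convex body $\V$ and any nonincreasing $H$ with $0<p_*<1$, and put $q_j=\max_{x\in\V}\int(1-H_x)^j\dm$. As $N\to\infty$:

(a) $\sup_{k\ge1}\Delta_k/Q_k\to0$;

(b) for fixed $k$, $1-P_{fc}(k)=(1+\eps_N)\Lambda_k$, where $\eps_N=O(N^{1-d})$ if $H$ is hard and $\eps_N$ is exponentially small otherwise;

(c) for fixed $k$, $Q_k^{1/N}\to q_1$ and $\Delta_k^{1/N}\to q_2$.
\end{theorem}

The geometric input is the following. Let $B(x,r)$ denote a closed ball and put $m(r)=\min_{x\in\V}\mu(B(x,r))$.

\begin{theorem}\label{T3}
Let $d\ge2$, let $\V$ be a convex body and let $0<r<\diam\V$. There is $c>0$ such that any nonempty compact sets $\A_1,\A_2\subset\V$ with $\dist(\A_1,\A_2)\ge r$ satisfy
\[
\mu\big(\V\setminus(\A_1\cup\A_2)\big)\ge m(r)+c\min(\diam\A_1,\diam\A_2).
\]
\end{theorem}

The value $m(r)$ is attained by taking $\A_1$ to be a suitable single point. The three-set inequality of Lov\'asz and Simonovits \cite{LS} bounds the same volume below by a multiple of $\min_i\mu(\A_i)$, which vanishes for the small sets that matter here.

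Throughout, $c$ and $C$ are positive constants that may change from line to line. In statements about fading $H$ we assume $\diam\V\ge4$ and $n_*\ge n_0$, with $n_0$ large, and all constants depend only on $d$ and $H$.

\section{Local Approach}

We begin with one and two nodes. Put
\[
f(q,l)=\PP(\Bin(N-2,q)<l),\qquad F(x)=f(p(x),k),\qquad G(x)=\PP(\Bin(N-1,p(x))<k).
\]
Then $(1-p)F\le G\le F$ and $\Lambda_k=N\int G\dm$. The first lemma lets us compare two rare events without evaluating either.

\begin{lemma}\label{Lbin}
For each $\gamma>0$ there are $\theta,c,n_0>0$ such that, if $(1+4\gamma)u\le q\le1$, $Nu\ge n_0$ and $1\le k\le(1+\gamma)Nu$, then
\[
f(q,k+\theta Nu)\le e^{-cNu}f(u,k).
\]
\end{lemma}

\begin{proof}
Let $M=N-2$ and $l=k+\theta Nu$, and let $\pi_z$ be the mass function of $\Bin(M,z)$. For $\theta\le\gamma/2$ and large $n_0$ we have $l\le(1+2\gamma)Mu$. If $i<l$ and $(1+3\gamma)u\le z<(1+4\gamma)u$, then
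\[
\partial_z\ln\pi_z(i)=\frac{i-Mz}{z(1-z)}\le-\frac{\gamma M}{1+4\gamma}.
\]
Integrating, and using that $f$ decreases in its first argument, gives $f(q,l)\le e^{-c_1Nu}f(u,l)$ with $c_1=c_1(\gamma)>0$. Next, $\pi_u(k-1+i)\le\pi_u(k-1)\lambda^i/i!$ with $\lambda=Nu/(1-u)\le CNu$. Hence for $0<\eps<1$,
\[
f(u,l)\le f(u,k)\sum_{0\le i\le\theta Nu+1}\frac{\lambda^i}{i!}\le f(u,k)\,\eps^{-\theta Nu-1}e^{\eps\lambda}.
\]
Choose $\eps$ and then $\theta$ so small that the factor multiplying $f(u,k)$ is at most $e^{c_1Nu/2}$ for large $Nu$.
\end{proof}

Let $v(x)=\mu(B(x,1))$. Contracting $\V$ towards $x$ shows that, for $x,y\in\V$ and $t\ge1$,
\begin{equation}\label{doubling}
\mu(B(x,tr))\le t^d\mu(B(x,r)),\qquad v(y)\le(1+|x-y|)^dv(x).
\end{equation}

\begin{lemma}\label{Lloc}
For fading $H$ there are $\gamma\in(0,1/4)$ and $D,\eps>0$ such that, for all $x,y\in\V$:

(i) $cv(x)\le p(x)\le Cv(x)$ and $\int H_x\,p\dm\le Cp(x)^2$;

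(ii) $\tilde H_x=H_x1_{B(x,D)}$ satisfies $\int(2\tilde H_x-\tilde H_x^2)\dm\ge(1+4\gamma)p(x)$;

(iii) $p(y)\le(1+\gamma/2)p(x)$ if $|x-y|\le\eps$.
\end{lemma}

\begin{proof}
Summing over dyadic shells and using \eqref{doubling},
\begin{equation}\label{tail}
\int_{|y-x|>2^i}H_x(y)(1+|x-y|)^d\dm(y)\le Cv(x)\sum_{j\ge i}4^{jd}H(2^j)\qquad(i\ge0),
\end{equation}
and the series converges. Together with $p\ge H(1)v$ and \eqref{doubling}, this gives (i).

There is $z\in\V$ with $|z-x|=2$, and $H(3)\le H_x\le H(1)$ on $B(z,1)$. So for $D\ge3$ and a suitable $\gamma$,
\[
\int\tilde H_x(1-\tilde H_x)\dm\ge H(3)(1-H(1))3^{-d}v(x)\ge5\gamma p(x).
\]
By \eqref{tail}, $\int\tilde H_x\dm\ge(1-\gamma)p(x)$ for large $D$. Adding the two bounds gives (ii).

For (iii), write $p(x)=\int_0^1\mu(B(x,R_u))\,du$, where $R_u=\sup\{r:H(r)>u\}$ and $\sup\emptyset=0$. If $R_u\ge\sqrt\eps$, then \eqref{doubling} gives $\mu(B(y,R_u))\le(1+\sqrt\eps)^d\mu(B(x,R_u))$. The set of $u$ with $0<R_u<\sqrt\eps$ has length tending to zero with $\eps$, so it contributes $o(1)v(x)$ to $p(y)$.
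\end{proof}

Since $2h-h^2$ increases on $[0,1]$, part (ii) also gives
\begin{equation}\label{conseq}
(1+4\gamma)p(x)\le\mu(B(x,D))\le1,\qquad \int H_x^2\dm\le(1-4\gamma)p(x).
\end{equation}
In particular $1-p\ge c$ and $F\le CG$ for fading $H$.

Now consider two nodes, with any $H$. Let $\Pi(x,y)=\PP(I_1=I_2=1\mid X_1=x,X_2=y)$ and $b=b(x,y)=\int H_xH_y\dm$. Among nodes $3,\dots,N$, let $Y_1$ count the neighbours of node 1, and let $Y_2$ count the neighbours of node 2 that are not neighbours of node 1. These counts are multinomial, so $\PP(Y_2<k\mid Y_1=j)$ increases with $j$. The events $Y_1<k$ and $Y_2<k$ are therefore negatively correlated, and
\begin{equation}\label{pair1}
\Pi(x,y)\le F(x)\,f(p(y)-b,k).
\end{equation}
One obtains $\Bin(N-2,p(y))$ from $\Bin(N-2,p(y)-b)$ by converting each failure into a success with probability $b/(1-p(y)+b)$. For fading $H$ this gives $f(p(y)-b,k)-F(y)\le CNb\,f(p(y)-b,k)$. Using also $G\ge(1-p)F$, we find for $p(x)\le p(y)$ that
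\begin{equation}\label{pair2}
\Pi(x,y)-G(x)G(y)\le CNb\,F(x)f(p(y)-b,k)+2p(y)F(x)F(y).
\end{equation}
By Lemma~\ref{Lloc}(i),
\begin{equation}\label{bint}
N^2\int b(x,y)\dm(y)=N^2\int H_x\,p\dm\le Cn(x)^2 .
\end{equation}

For hard links we need instead a version for convex bodies of an estimate known for the orthant \cite[Prop.~5.16]{book}.

\begin{lemma}\label{Lball}
Let $d\ge2$ and $0<r<\diam\V$, so that $m(r)<1$. There is $c=c(\V,r)>0$ such that
\[
\mu\big(B(x,r)\triangle B(y,r)\big)\ge c|x-y|
\]
whenever $x\in\V$, $\mu(B(x,r))\le(1+m(r))/2$, $y\in\R^d$ and $|x-y|\le\diam\V$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $(x_j,y_j)\to(x,y)$ for which the ratio of measure to distance tends to zero, and $(y_j-x_j)/|y_j-x_j|\to e$. Since $0<\mu(B(x,r))<1$ and the interior of $\V$ is connected, that interior meets $\partial B(x,r)$ in a nonempty relatively open set $\Sigma$.

If $y\ne x$, some point of $\Sigma$ is not on $\partial B(y,r)$. Near it the two balls differ on a set of positive measure, a contradiction. If $y=x$, choose $z\in\Sigma$ with $(z-x)\cdot e\ne0$. Near $z$ the spheres are transversal to $e$, so translation by $y_j-x_j$ sweeps out volume at least $c|y_j-x_j|$ inside $\V$. This is again a contradiction.
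\end{proof}

\section{Minimum Network Degree}

We first dispose of large $k$.

\begin{lemma}\label{Llarge}
For fading $H$, with $\gamma$ from Lemma~\ref{Lloc}, we have $\Delta_k\le P_{md}(k)\le Ce^{-cn_*}Q_k$ whenever $k>(1+\gamma)n_*$. In the setting of Theorem~\ref{T2} the same holds for any fixed $\gamma>0$ and large $N$.
\end{lemma}

\begin{proof}
There is a set $U$ with $\mu(U)=cp_*$ on which $p\le(1+\gamma/2)p_*$. This follows from Lemma~\ref{Lloc} and \eqref{doubling} in the first case, and from continuity in the second. If all degrees are at least $k$, then either $U$ is empty of nodes or it contains a node of degree at least $k$. Chernoff's bound gives $P_{md}(k)\le(1-cp_*)^N+Cn_*e^{-cn_*}\le Ce^{-cn_*}$. In particular $Q_k\ge1/2$.
\end{proof}

When $k$ is comparable to $n_*$, the degrees of nearby nodes are strongly correlated. We control this by discounting each node according to its mean degree.

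\begin{lemma}\label{Lvar}
For fading $H$ and every $k$, the quantity $Z=N\int n^{-2}G\dm$ satisfies $ZP_{md}(k)\le CQ_k$.
\end{lemma}

\begin{proof}
Let $w=n^{-2}$ and $W_w=\sum_iw(X_i)I_i$, so that $\E W_w=Z$. By symmetry we may restrict the pair integral in the variance to $p(x)\le p(y)$, at the cost of a factor two. There $w(y)\le w(x)$, so \eqref{pair2} and \eqref{bint} give
\[
\operatorname{Var}W_w\le N\int w^2G\dm+CN\int w^2n^2F\dm+C\Big(N\int wF\dm\Big)\Big(\int wnF\dm\Big)\le CZ .
\]
Hence $Q_k=\PP(W_w>0)\ge(\E W_w)^2/\E W_w^2\ge Z/(Z+C)$, which rearranges to the claim.
\end{proof}

For smaller $k$ we can evaluate $Q_k$.

\begin{lemma}\label{Lpoi}
For fading $H$ and $k\le\gamma n_*$, we have $|Q_k-(1-e^{-\Lambda_k})|\le Ce^{-cn_*}(1-e^{-\Lambda_k})$.
\end{lemma}

\begin{proof}
If $p(x)\le p(y)$, then $b\le\frac12\int(H_x^2+H_y^2)\dm\le(1-4\gamma)p(y)$ by \eqref{conseq}. Chernoff's bound then gives $F(y)\le f(p(y)-b,k)\le e^{-cn(y)}$. Inserting this in \eqref{pair2} and using \eqref{bint},
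\begin{equation}\label{fact}
\E[W(W-1)]-\Lambda_k^2\le Ce^{-cn_*}\Lambda_k .
\end{equation}

We use the Stein--Chen bound \cite[Thm.~1.B]{BHJ}: if $W'$ is defined together with $W$ and has the law of $W-1$ given $I_1=1$, then
\[
|\PP(W=0)-e^{-\Lambda_k}|\le(1-e^{-\Lambda_k})\,\E|W-W'| .
\]

To construct $W'$, sample the network and, independently, a point $x$ with law $NG\dm/\Lambda_k$. Link $x$ to nodes $2,\dots,N$ by the usual rule, and let $\mathcal N$ be its set of neighbours. A binomial variable conditioned to be less than $k$ is stochastically smaller than the unconditioned one. So from $x$, $|\mathcal N|$ and fresh randomness we can draw $\ell\le|\mathcal N|$ with the conditioned law. Choose $|\mathcal N|-\ell$ members of $\mathcal N$ uniformly and unlink them from $x$. Move them to independent positions with law $(1-H_x)\dm/(1-p(x))$, and redraw their links to nodes $2,\dots,N$. With $x$ in place of node 1, the result has the law of the network given $I_1=1$. Let $W'$ count its nodes $j\ge2$ of degree less than $k$.

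A node $j\ge2$ with $I_j=1$ is counted by $W'$ unless it lies in $\mathcal N$ or is linked to a moved node. Given $x$ and $X_j=y$, the probability that $I_j=1$ and that another specified node lies in $\mathcal N$ is at most $F(y)p(x)$. If that node is moved, it links to $j$ with probability at most $Cp(y)$. Therefore
\[
\E[(W-W')_+\mid x]\le\frac{\Lambda_k}N+N\int H_xG\dm+Cn(x)\int nF\dm .
\]
Average over $x$, using $2G(x)G(y)\le G(x)^2+G(y)^2$ in the second term and Cauchy--Schwarz in the third. This gives
\[
\E(W-W')_+\le\sup G+\sup(nG)+C\sup(n^2G)\le Ce^{-cn_*}.
\]
Also $\E(W'-W)=\E[W(W-1)]/\Lambda_k-\Lambda_k\le Ce^{-cn_*}$ by \eqref{fact}. Finally, $|W-W'|=W'-W+2(W-W')_+$.
\end{proof}

\section{General analytic formulas}

For polytopes the integral \eqref{Lambda} has a closed asymptotic form. By Theorem~\ref{T2}(b), the same formula then holds for $1-P_{fc}(k)$.

\begin{proposition}
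Let $\V$ be a convex polytope, $d\ge2$, and $H(r)=e^{-\beta r^\eta}$ with $\eta\ge1$. The minimum of $p$ on $\V$ is attained only at vertices. Let $T_z$ be the cone of directions pointing into $\V$ from a vertex $z$. For fixed $k$, as $N\to\infty$,
\begin{equation}\label{corner}
\Lambda_k\sim\frac{N^{k-d}\,p_*^{k-1}(1-p_*)^{N-k+d}}{(k-1)!\,V}\sum_{z:\,p(z)=p_*}\int_{T_z}e^{-\nabla p(z)\cdot u}\,du .
\end{equation}
If $T_z$ is spanned by $d$ edge vectors $e_1,\dots,e_d$, the integral equals $|\det(e_1,\dots,e_d)|/\prod_i(\nabla p(z)\cdot e_i)$.
\end{proposition}

\begin{proof}
The function $p$ is $C^1$, since $H(|\cdot|)$ has an integrable gradient. The Pr\'ekopa--Leindler inequality \cite{Prekopa}, applied to the functions $H_x1_\V$, gives $p(\frac{x+x'}2)^2\ge p(x)p(x')$. By Dubuc's theorem \cite{Dubuc}, equality requires $H_{x'}1_\V$ to be almost everywhere a constant multiple of a translate of $H_x1_\V$. Comparing supports shows that the translation is zero. Then $|y-x|^\eta-|y-x'|^\eta$ is constant on an open set, which for $d\ge2$ forces $x=x'$. Thus $\ln p$ is strictly concave, and its minimizers on $\V$ are vertices.

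At a minimizer $z$, for nonzero $u\in T_z$ and small $t>0$, strict concavity gives
\[
0\le\ln p(z+tu)-\ln p(z)<t\,\nabla p(z)\cdot u/p_* .
\]
Hence $\nabla p(z)\cdot u\ge c|u|$ on $T_z$, and $p(x)\ge p_*+c|x-z|$ for $x\in\V$ near $z$. Uniformly on $\V$ we have $G\sim(Np)^{k-1}(1-p)^{N-k}/(k-1)!$. Points away from the minimizers contribute an exponentially smaller amount. Near each minimizer, substitute $x=z+(1-p_*)u/N$ and use dominated convergence. The last assertion follows by taking the $e_i$ as a basis.
\end{proof}

\section{Global Approach}

On the event measured by $\Delta_k$, the nodes split into sets $A_1,S,A_2$ with the following properties: $|S|<k$, the sides $A_1,A_2$ are nonempty, and no link joins $A_1$ to $A_2$. Since all degrees are at least $k$, every node of a side has a neighbour in that side. We call such a partition a \emph{cut}.

\subsection{Fading links}

We show that every cut forces a local event that is exponentially rarer than a low degree at the same location.

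\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{Llarge} we may assume $k\le(1+\gamma)n_*$. Take $\gamma,D$ from Lemma~\ref{Lloc}, $\theta$ from Lemma~\ref{Lbin}, and a small constant $\tau>0$. Given a cut, call $z\in\V$ \emph{$i$-rich} if $B(z,D+1)$ contains at least $\tau n(z)$ nodes of $A_i$. The set of $i$-rich points is closed and $\V$ is connected, so one of three cases occurs.

\emph{Case 1: for some $i$, no point is $i$-rich.} Take two linked nodes of $A_i$, at $x$ and $y$ with $p(x)\le p(y)$, and put $\bar p=(p(x)+p(y))/2$. Every node joined to one of them by a link of length at most $D$ lies in $A_i\cup S$. So there are fewer than $k+2\tau N\bar p$ such nodes. For a specified pair at $x,y$, each other node is of this kind independently, with probability
\[
\int(\tilde H_x+\tilde H_y-\tilde H_x\tilde H_y)\dm\ge\frac12\int(2\tilde H_x-\tilde H_x^2+2\tilde H_y-\tilde H_y^2)\dm\ge(1+4\gamma)\bar p .
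\]
If $2\tau\le\theta$, Lemma~\ref{Lbin} bounds the probability of so few by $e^{-cN\bar p}f(\bar p,k)\le e^{-cn(x)}F(x)$. Summing over linked pairs, Case 1 has probability at most
\[
N^2\iint H_x(y)e^{-cn(x)}F(x)\dm(y)\dm(x)=N\int ne^{-cn}F\dm .
\]

\emph{Case 2: some $z$ is neither 1-rich nor 2-rich.} For $x\in B(z,1)\cap\V$, the ratio $n(x)/n(z)$ lies between two constants. So if $\tau$ is small, $B(x,D)$ contains fewer than $k+\theta n(x)$ nodes. Call this event $E_x$. By \eqref{conseq} and Lemma~\ref{Lbin}, $\PP(E_x)\le e^{-cn(x)}F(x)$.

\emph{Case 3: some $z$ is both 1-rich and 2-rich.} For $x\in B(z,1)\cap\V$, the ball $B(x,D+2)$ contains two disjoint sets of $s=\lceil c\tau n(x)\rceil$ nodes with no link between them. Call this event $E'_x$. Then
\[
\PP(E_x')\le(Cn(x))^{2s}\big(1-H(2D+4)\big)^{s^2}\le e^{-cn(x)^2}\le e^{-n(x)}F(x),
\]
because $F(x)\ge(1-p(x))^N\ge e^{-Cn(x)}$.

In Cases 2 and 3 we have $N\int1_{E_x\cup E_x'}\dm(x)\ge Nv(z)\ge1$. By Markov's inequality these cases have probability at most $N\int\PP(E_x\cup E'_x)\dm(x)$. Altogether,
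\[
\Delta_k\le CN\int ne^{-cn}F\dm\le Ce^{-cn_*}Z .
\]
Lemma~\ref{Lvar} now gives $\Delta_kP_{md}(k)\le Ce^{-cn_*}Q_k$. If $P_{md}(k)\ge1/2$, this is (a). Otherwise $Q_k\ge1/2$ and $\Delta_k^2\le\Delta_kP_{md}(k)\le Ce^{-cn_*}$, which gives (a) with a smaller $c$. The prefactor $C$ is absorbed by increasing $n_0$ and decreasing $c$. Part (b) follows from (a) and Lemma~\ref{Lpoi}.
\end{proof}

\subsection{The cheapest cut of a convex body}

Theorem~\ref{T3} is a finite-width counterpart of the concavity of the isoperimetric profile \cite{SZ,Milman}. Its proof smooths both sets by the heat flow and takes level sets, a step borrowed from the evolving sets of Morris and Peres \cite{MP}.

We use reflecting Brownian motion $\xi^x_t$ in $\V$ started at $x$, with semigroup $P_t$. It moves as ordinary Brownian motion until it hits $\partial\V$, and it has two further standard properties. First, by convexity, two copies driven by the same noise satisfy $|\xi_t^x-\xi_t^y|\le|x-y|$ \cite{Tanaka}. Second, $P_t$ is the Neumann heat semigroup \cite{BH}. It therefore preserves $\mu$, and $\operatorname{Var}_\mu(P_tg)\le e^{-2\lambda t}\operatorname{Var}_\mu(g)$ for some $\lambda>0$ \cite{PW}.

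\begin{proof}[Proof of Theorem~\ref{T3}]
Write $m=m(r)$.

\emph{Step 1: one side is small.} Choose $x,y\in\A_1$ with $|x-y|=\diam\A_1$. The open balls of radius $r$ about $x$ and $y$ miss $\A_2$. Their union has measure
\[
\tfrac12\big[\mu(B(x,r))+\mu(B(y,r))+\mu(B(x,r)\triangle B(y,r))\big]\ge m+c\diam\A_1 .
\]
This follows from Lemma~\ref{Lball} if $\mu(B(x,r))\le(1+m)/2$, and is immediate otherwise. If $\mu(\A_1)\le\sigma$, then $\mu(\A_1)\le\sigma^{1-1/d}\mu(\A_1)^{1/d}\le C\sigma^{1-1/d}\diam\A_1$. So for a small fixed $\sigma>0$,
\begin{equation}\label{small}
1-\mu(\A_1)-\mu(\A_2)\ge m+c\diam\A_1\qquad\text{if }\mu(\A_1)\le\sigma .
\end{equation}
The same holds with the indices exchanged. In particular, there is $c_0>0$ such that $\mu(\A_1)+\mu(\A_2)\le1-m-c_0$ whenever one of the two measures equals $\sigma$.

\emph{Step 2: a maximum principle.} Let $\mathcal P$ be the family of pairs as in the theorem with both measures at least $\sigma$. By Step 1 we may assume that it is nonempty. Measure is upper semicontinuous in the Hausdorff metric, so $\mathcal P$ is compact by Blaschke's selection theorem. For $\alpha>0$, the functional
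\[
\Psi=\mu(\A_1)+\mu(\A_2)+\alpha\mu(\A_1)^2
\]
therefore attains its maximum on $\mathcal P$. We claim that at a maximizer one of the measures equals $\sigma$. Granting this, $\mu(\A_1)+\mu(\A_2)\le1-m-c_0+\alpha$ throughout $\mathcal P$. Letting $\alpha\to0$ and using \eqref{small} proves the theorem.

\emph{Step 3: proof of the claim.} Suppose that both measures of a maximizer exceed $\sigma$. We first check that each side has the same measure as its interior. By maximality, $\A_1$ has the same measure as the larger set $\{x\in\V:\dist(x,\A_2)\ge r\}$. Being closed, it therefore contains the open set $\{x\in\operatorname{int}\V:\dist(x,\A_2)>r\}$. The level set $\{\dist(\cdot,\A_2)=r\}$ has no density points, because each of its points touches an open ball that it misses. So this level set is null, as is $\partial\V$. The same argument applies to $\A_2$.

Let $\varphi_i=P_t1_{\A_i}$. If $\varphi_1(x)+\varphi_2(y)>1$, then with positive probability $\xi^x_t\in\A_1$ and $\xi^y_t\in\A_2$, which forces $|x-y|\ge r$. Thus for every $u\in(0,1)$ the sets $\{\varphi_1>u\}$ and $\{\varphi_2>1-u\}$ are at distance at least $r$. Let $a_1(u)$ and $a_2(u)$ be their measures, and put $\bar a=\mu(\A_1)$. Since $\int_0^1a_i\,du=\mu(\A_i)$,
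\begin{equation}\label{mix}
\int_0^1(a_1+a_2+\alpha a_1^2)\,du=\Psi(\A_1,\A_2)+\alpha\int_0^1(a_1-\bar a)^2\,du .
\end{equation}

For small $t$, the Gaussian tail bound gives $\varphi_i(x)\ge1-t^3$ whenever $B(x,t^{1/4})\subset\A_i$. The measure of the set of such $x$ tends to $\mu(\A_i)>\sigma$ as $t\to0$. Hence for $t^3<u<1-t^3$ the closures of the two level sets form a pair in $\mathcal P$, and the integrand on the left of \eqref{mix} is at most $\Psi(\A_1,\A_2)$. For other $u$ it is at most $2+\alpha$. It follows that $\int_0^1(a_1-\bar a)^2du=O(t^3)$. By Cauchy--Schwarz,
\[
\int\varphi_1(1-\varphi_1)\dm=\int_0^1(1-2u)\big(a_1(u)-\bar a\big)\,du=O(t^{3/2}).
\]
But the left side equals $\bar a(1-\bar a)-\operatorname{Var}_\mu(\varphi_1)\ge(1-e^{-2\lambda t})\bar a(1-\bar a)\ge ct$. This is a contradiction for small $t$.
\end{proof}

\subsection{General links}

We now prove Theorem~\ref{T2}, so constants may depend on $\V$. Call a quantity \emph{negligible} if, for every small enough $\gamma>0$, it is at most $e^{-cN}Q_k$ for large $N$ and all $k\le(1+\gamma)n_*$. For $p_*<u<1$ we have $Q_k\ge\int G\dm\ge cf(u,k)$. In particular $Q_k\ge e^{-CN}$, and Lemma~\ref{Lbin} shows that
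\begin{equation}\label{negl}
N^2f(q,k+o(N))\ \text{is negligible for every fixed }q>p_* .
\end{equation}
Larger $k$ are covered by Lemma~\ref{Llarge}. For fixed $k$, the bounds $\int G\dm\le Q_k\le\Lambda_k$ show that $Q_k^{1/N}$ and $\Lambda_k^{1/N}$ both tend to $1-p_*=q_1$.

\emph{A bound for every $H$.} By Cauchy--Schwarz, $\int(1-H_x)(1-H_y)\dm\le q_2$. So a node is linked to at least one of two given nodes with probability at least $1-q_2$.

Let $R$ be the smaller of $\diam\V$ and $\sup\{r:H(r)>0\}$. Since $\int(1-H_x)^2\dm\ge1-\mu(B(x,R))$, we have $m(R)\ge1-q_2$. Fix $q<1-q_2$. By continuity of $m$, choose $r>0$ and $\eps>0$ with $r+2\eps<R$ and $m(r)\ge q$. Partition $\V$ into $J$ cells of diameter at most $\eps$, in the manner of \cite{P99,P16}, and put $s=\lceil N^{2/3}\rceil$.

Except with probability $N^{2s}(1-H(r+2\eps))^{s^2}\le e^{-cN^{4/3}}$, there is a link between any two disjoint sets of $s$ nodes whose cross distances are all at most $r+2\eps$. Assume this, and consider a cut.

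If one side has at most $Js$ nodes, then two of its nodes have together fewer than $k+Js$ other neighbours. This has probability at most $N^2f(q,k+Js)$.

Otherwise, let $\A_i$ be the closure of the union of the cells containing at least $s$ nodes of $A_i$. These sets are nonempty and at distance at least $r$. By Theorem~\ref{T3}, the remaining cells have total measure at least $q$, and they contain fewer than $k+2Js$ nodes. There are at most $2^J$ choices for these cells. Thus
\begin{equation}\label{general}
\Delta_k\le CN^2f(q,k+2Js)+e^{-cN^{4/3}}\qquad\text{for every fixed }q<1-q_2 .
\end{equation}

\emph{Proof of (c).} Equation \eqref{general} gives $\limsup\Delta_k^{1/N}\le q_2$. For the reverse bound fix $q'<q_2$. Take a small neighbourhood $U\subset\V$ of a point attaining $q_2$, so that $H_x(y)\ge c$ and $\int(1-H_x)(1-H_y)\dm\ge q'$ for $x,y\in U$. With probability at least $c(q')^N$, nodes $1,\dots,k+1$ lie in $U$ and are pairwise linked, while no further node is linked to node 1 or 2. These $k+1$ nodes then have degree at least $k$, and removing nodes $3,\dots,k+1$ disconnects the network.

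Given this event and $X_1,X_2$, the remaining positions are independent with a common law $\nu$. With probability at least $(1-JN^{-1/2})^N=e^{-o(N)}$, they avoid all cells of $\nu$-measure less than $N^{-1/2}$. Given that, each of their degrees dominates $\Bin(N-k-2,H(\eps)N^{-1/2})$, so all are at least $k$ with probability tending to one. Hence $\liminf\Delta_k^{1/N}\ge q'$.

\emph{Proof of (a) and (b) when $H$ is not hard.} We have $q_2\le q_1$. Equality would require a point $x$ with $p(x)=p_*\in(0,1)$ and $H_x\in\{0,1\}$ almost everywhere on $\V$. By monotonicity $H$ would then be hard. So $1-q_2>p_*$, and \eqref{negl} and \eqref{general} show that $\Delta_k$ is negligible. This gives (a). For (b), use
\begin{equation}\label{bonf}
\Lambda_k-\tfrac12\E[W(W-1)]\le Q_k\le\Lambda_k
\end{equation}
together with $\E[W(W-1)]\le N^2f(1-q_2,2k)$.

\emph{Proof of (b) when $H$ is hard.} Let $r$ now be the range of $H$, so that $r<\diam\V$ and $p_*=m(r)$. Put $p_1=(1+p_*)/2$, fix a small $\delta>0$, and let $k\le(1+\gamma)n_*$.

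Suppose first that both sides of a cut have diameter at least $\delta$. By Theorem~\ref{T3} and Hausdorff compactness, there are $\eps>0$ and $q>p_*$ with the following property: two compact subsets of $\V$ of diameter at least $\delta$, at distance at least $r-2\eps$, leave uncovered a set of measure at least $q$. Partition $\V$ into cells of diameter at most $\eps$, and apply this to the closed unions of cells meeting each side. The other cells contain fewer than $k$ nodes, so this case is negligible by \eqref{negl}.

Otherwise one side has diameter $t<\delta$, attained by nodes at $x$ and $y$ with $p(x)\le p(y)$. Put
\[
U_0=B(x,t),\qquad U_1=B(x,r)\setminus U_0,\qquad U_2=B(y,r)\setminus B(x,r),
\]
and let $Y_i$ count the other $N-2$ nodes in $U_i$. The side lies in $U_0$, so all nodes in $U_1\cup U_2$ belong to $S$ and $Y_1+Y_2\le k-1$. The node at $x$ has degree $1+Y_0+Y_1\ge k$. Therefore
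\[
Y_1<k\qquad\text{and}\qquad Y_2\le Y_0 .
\]

Pairs with $p(x)>p_1$ contribute a negligible amount, since then $\mu(U_1)\ge p_1-C\delta^d>p_*$. If $p(x)\le p_1$, Lemma~\ref{Lball} and $p(x)\le p(y)$ give $\mu(U_2)\ge ct\ge4\mu(U_0)$ for small $\delta$. For $j<k$ we have $N-2-j\ge cN$, and so
\[
\PP(Y_2\le Y_0\mid Y_1=j)\le\E[2^{Y_0-Y_2}\mid Y_1=j]=\Big(1+\frac{\mu(U_0)-\mu(U_2)/2}{1-\mu(U_1)}\Big)^{N-2-j}\le e^{-cNt}.
\]
Also $F(x)\ge\PP(Y_1<k,\,Y_0=0)\ge e^{-CNt^d}\PP(Y_1<k)$. Since $d\ge2$ and $\delta$ is small, the pair has probability at most $CG(x)e^{-cN|x-y|}$. Integrating over $x$ and $y$,
\begin{equation}\label{hard}
\Delta_k\le CN^{1-d}\Lambda_k+\text{negligible},
\end{equation}
where $C$ does not depend on the small parameter $\gamma$.

For fixed $k$ and $p(x)\le\min(p(y),p_1)$, Eq.~\eqref{pair1} and Lemma~\ref{Lball} similarly give $\Pi(x,y)\le CG(x)e^{-cN|x-y|}$. Pairs with $\min(p(x),p(y))>p_1$ are negligible. Hence $\E[W(W-1)]\le CN^{1-d}\Lambda_k$, and (b) follows from \eqref{bonf} and \eqref{hard}.

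\emph{Proof of (a) when $H$ is hard.} We first show that $\mu(p=p_*)=0$. The function $p(x)=\mu(B(x,r))$ is log-concave on $\R^d$ \cite{Prekopa}. If it equalled $p_*$ at an interior point of $\V$, it would be constant on $\V$, and hence at most $p_*$ on $\R^d$. Take a unit vector $e$, a point $x\in\V$ maximizing $x\cdot e$, and $y=x-te$. Every $z\in\V\cap B(x,r)\setminus B(y,r)$ satisfies $r^2-t^2<|z-x|^2\le r^2$, so this set has measure $O(t^2)$. Lemma~\ref{Lball} then gives $p(y)\ge p(x)+ct-O(t^2)>p_*$ for small $t>0$, a contradiction. So the minimizers lie on $\partial\V$.

Given $\vartheta>0$, let $U=\{x\in\V:p(x)\le q\}$ with $q>p_*$. Separating the cases in which $U$ contains at most or more than $\vartheta N$ nodes,
\[
\Lambda_k\le\vartheta NQ_k+N2^N\mu(U)^{\vartheta N}+Nf(q,k).
\]
As $q\downarrow p_*$ we have $\mu(U)\to0$, so for suitable $q$ the last two terms are negligible. Since $d\ge2$, Eq.~\eqref{hard} and Lemma~\ref{Llarge} give $\limsup_N\sup_k\Delta_k/Q_k\le C\vartheta$. As $\vartheta$ is arbitrary, Theorem~\ref{T2} is proved. \hfill$\square$

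\section{Analytic verification}

We compare \eqref{corner} with the earlier formulas, taking $\eta=2$. In a box with sides $L_1,\dots,L_d$ the function $p$ factorizes, and
\[
p_*=\prod_{i=1}^d\frac{\sqrt\pi\operatorname{erf}(\sqrt\beta L_i)}{2\sqrt\beta L_i},\qquad
1-P_{fc}(k)\sim\frac{2^d\,n_*^{k-d}(1-p_*)^{N-k+d}}{(k-1)!\,\prod_i(1-e^{-\beta L_i^2})}.
\]
At a corner $z$ of angle $\phi$ in a polygon that is dilated to infinity, $Vp(z)\to\phi/(2\beta)$. The vector $V\nabla p(z)$ tends to the bisector of length $\sqrt{\pi/\beta}\sin(\phi/2)$. The cone integral in \eqref{corner} is then asymptotic to $4\beta V^2/(\pi\sin\phi)$, which for $k=1$ recovers the corner prefactor $4\beta/(\pi\rho\sin\phi)$ of \cite{CDG}.

The exponential factor, however, differs. The approximation in \cite{GDC} is
\[
\sum_{j<k}\frac N{j!}\int n^je^{-n}\dm=e^{-Np_*+o(N)},
\]
whereas the true outage probability in a fixed domain is $(1-p_*)^{N+o(N)}$. The former is too large by a factor of at least $e^{Np_*^2/2+o(N)}$.

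The exponential form of the error in Theorem~\ref{T1}(a) is optimal. By Theorem~\ref{T2}(c) and Jensen's inequality, $(\Delta_k/Q_k)^{1/N}\to q_2/q_1\ge q_1\ge e^{-Cp_*}$.

Convexity cannot be dropped from Theorems~\ref{T2} and~\ref{T3}. Join two unit squares by a corridor of length $1$ and width $w$, and use hard links of range $r=1/4$. As $w\to0$ we have $Vp_*=(2+o(1))wr$, while an empty piece of corridor of area $wr$ separates the squares. For small $w$, the ratio $\Delta_1/Q_1$ therefore grows exponentially. Nor can Theorem~\ref{T2} be extended to $d=1$. For hard links of range $r<1/2$ on $[0,1]$, we have $Q_1=O((1-r)^N)$, whereas gaps between consecutive nodes give an outage probability of order $N(1-r)^N$.

\section{Conclusions}

In a convex domain, the outage probability of $k$-connectivity is asymptotic to the probability of a low-degree node, however small both are and whatever the value of $k$. For fading links and $k\le cn_*$, the formula $1-e^{-\Lambda_k}$ has exponentially small relative error at every density with $n_*\ge n_0$, uniformly in the domain. In a fixed domain, the moments $q_1$ and $q_2$ of $1-H$ give the exact exponential rates of the outage probability and of its gap from the minimum-degree prediction.

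Two limitations remain. Our constants depend on the profile of $H$, so we do not recover the uniformity in $H$ of Penrose's additive result for the cube \cite{P16}. For links of finite range we have treated only fixed domains. A local version of Theorem~\ref{T3} would be the natural route to growing domains of a given shape.

\begin{thebibliography}{99}
\bibitem{book} M. D. Penrose, \emph{Random Geometric Graphs} (Oxford University Press, 2003).
\bibitem{GDC} O. Georgiou, C. P. Dettmann and J. P. Coon, $k$-connectivity for confined random networks, arXiv:1304.1329.
\bibitem{CDG} J. Coon, C. P. Dettmann and O. Georgiou, J. Stat. Phys. \textbf{147}, 758 (2012).
\bibitem{DG} C. P. Dettmann and O. Georgiou, Phys. Rev. E \textbf{93}, 032313 (2016).
\bibitem{P99} M. D. Penrose, Random Struct. Algorithms \textbf{15}, 145 (1999).
\bibitem{PY} M. D. Penrose and X. Yang, arXiv:2301.02506; Ann. Appl. Probab. \textbf{35}, 3906 (2025).
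\bibitem{Hu} W. Hu, Dimension-uniform connectivity laws and hitting times for spherical random geometric graphs, arXiv:2611.30377.
\bibitem{MA} G. Mao and B. D. O. Anderson, Connectivity of large wireless networks under a generic connection model, arXiv:1204.1400.
\bibitem{WDG} M. Wilsher, C. P. Dettmann and A. Ganesh, Connectivity in one-dimensional soft random geometric graphs, arXiv:2007.06301.
\bibitem{P16} M. D. Penrose, Ann. Appl. Probab. \textbf{26}, 986 (2016).
\bibitem{HV} J. Hladk\'y and G. Viswanathan, Connectivity of inhomogeneous random graphs II, preprint (2023).
\bibitem{GKP} C. Gacit\'ua Fuentes, M. Kiwi and M. Pavez-Sign\'e, Graphon hitting times: connectivity and minimum degree, arXiv:2611.33540.
\bibitem{Gilbert} E. N. Gilbert, Ann. Math. Stat. \textbf{30}, 1141 (1959).
\bibitem{LS} L. Lov\'asz and M. Simonovits, Random Struct. Algorithms \textbf{4}, 359 (1993).
\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson, \emph{Poisson Approximation} (Oxford University Press, 1992).
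\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\bibitem{Dubuc} S. Dubuc, Ann. Inst. Fourier \textbf{27}, 135 (1977).
\bibitem{SZ} P. Sternberg and K. Zumbrun, Comm. Anal. Geom. \textbf{7}, 199 (1999).
\bibitem{Milman} E. Milman, Invent. Math. \textbf{177}, 1 (2009).
\bibitem{MP} B. Morris and Y. Peres, Probab. Theory Relat. Fields \textbf{133}, 245 (2005).
\bibitem{Tanaka} H. Tanaka, Hiroshima Math. J. \textbf{9}, 163 (1979).
\bibitem{BH} R. F. Bass and P. Hsu, Ann. Probab. \textbf{19}, 486 (1991).
\bibitem{PW} L. E. Payne and H. F. Weinberger, Arch. Ration. Mech. Anal. \textbf{5}, 286 (1960).
\end{thebibliography}

\end{document}
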